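\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sabcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of the converse theorem with poles for Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
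Neururer and Oliver showed that Weil's converse theorem holds for Maass forms even if the twisted $L$-functions are only known to be meromorphic. We give a short proof, in which a divided difference leads from the functional equations to modularity and the poles of the twists are never examined. The proof applies to all polynomially bounded coefficients, includes the eigenvalue $\frac14$, and needs no non-trivial even characters.

\section{Introduction}
One expects a quotient of two unrelated $L$-functions to have infinitely many poles. When the degrees differ by $2$, this can sometimes be proved by showing that a quotient with finitely many poles would be modular. Raghunathan argued in this way for the symmetric square of a holomorphic form \cite{Rag}, Neururer--Oliver for that of a Maass form \cite{NO}, and Hochfilzer--Oliver for Artin $L$-functions of degree $3$ \cite{HO}. The twists of such a quotient are meromorphic and satisfy functional equations, but one has no control over their poles. The method therefore rests on a converse theorem which asks for none.

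The classical converse theorems are those of Hecke \cite{Hecke}, Maass \cite{Maass} and Weil \cite{Weil}. Building on \cite{Booker}, Booker--Krishnamurthy allowed arbitrary poles in the non-trivial twists of a holomorphic form \cite{BK}. The analogue for Maass forms is \cite[Theorem~1.1]{NO}. It excludes the eigenvalue $\frac14$, which is treated separately in \cite[Theorem~3.1]{HO}. Both results need the coefficients to be $O(n^\sigma)$ for suitable $\sigma<1$, a restriction which their authors expected to be removable. For Maass forms of other weights, under stronger analytic hypotheses on the twists, see \cite{MSSU} and \cite{BCOZ}.

The proofs in \cite{NO} and \cite{HO} have two stages. First the twists are shown to be entire, by means of hypergeometric asymptotics, an expansion from \cite{BCK}, and a case by case calculation of residues of additive twists. Then a converse theorem for entire twists is applied, whose proof uses Weil's elliptic matrices and Farmer's ``two circles'' argument.

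We avoid both stages. Let $f$ be the candidate Maass form, and let $E=f-\chi(a)f|\gamma$ measure its failure to be modular under $\gamma=\sabcd abcd$. The twisted functional equations say that, on infinitely many vertical lines, the Mellin integrals of $E$ (or $\partial_xE$) over $(0,1)$ and $(1,\infty)$ have meromorphic continuations with sum zero. The difficulty is that the two integrals converge in disjoint half-planes. However, a divided difference in $x$ improves the decay as $y\to\infty$ and does no harm as $y\to0$. If its order is large, then the half-planes overlap and the divided difference vanishes. Thus $E$ is a polynomial in $x$, and it follows quickly that $E=0$. Before running this argument we have to locate the finitely many poles of the untwisted $L$-function, for which the twists modulo a single prime suffice.

Several ingredients are borrowed. The use of Cauchy data on the imaginary axis is due to Maass, and the character sum in Lemma~\ref{lem:twist} is Weil's. Combining twists over primes in a progression by means of a Vandermonde system is the device of \cite{Booker,BK}, used also in \cite{BCK,NO}. Our divided difference is the same linear algebra, applied to $E$ itself. Definition~\ref{def:residual} is a variant, with no growth condition in vertical strips, of Bochner's residual functions \cite{Bochner}. The comparison of singular points in Section~\ref{sec:poles} is in the spirit of Knopp's work on period functions \cite{Knopp}.

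We write $z=x+iy$ for a point of the upper half-plane $\HH$, $K_\nu$ for the Bessel function, and
\[
e(x)=e^{2\pi ix},\qquad \Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2),\qquad \tau(\psi)=\sum_{a\bmod q}\psi(a)e(a/q).
\]
The theorem below is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $\chi$ be a Dirichlet character modulo $N\geq1$, let $\epsilon\in\{0,1\}$, and let $\nu\in\C$ satisfy $|\Re\nu|<\frac12$. Let $\PP$ be a set of odd primes not dividing $N$ which has infinitely many elements in every reduced residue class to every modulus. Given polynomially bounded sequences $(a_n)_{n\geq1}$, $(b_n)_{n\geq1}$ and a primitive character $\psi$ modulo $q$, define $\eta\in\{0,1\}$ by $(-1)^\eta=(-1)^\epsilon\psi(-1)$, put
\[
\Lambda_f(s,\psi)=\Gamma_\R(s+\eta+\nu)\Gamma_\R(s+\eta-\nu)\sum_{n=1}^\infty\psi(n)a_nn^{-s},
\]
and define $\Lambda_g(s,\psi)$ likewise from $b_n$. For $q=1$ write $\Lambda_f(s)$ and $\Lambda_g(s)$.

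Suppose that, for $q=1$ and for every odd $\psi$ of modulus $q\in\PP$, these functions extend meromorphically to $\C$ and satisfy
\begin{equation}\label{eq:FE}
\Lambda_f(s,\psi)=(-1)^\epsilon\psi(N)\chi(q)\frac{\tau(\psi)}{\tau(\overline\psi)}(q^2N)^{\frac12-s}\Lambda_g(1-s,\overline\psi).
\end{equation}
Suppose also that $P(s)\Lambda_f(s)$ is entire of finite order for some polynomial $P\neq0$. Then the following hold.
\begin{enumerate}
\item If $\epsilon=1$, then $\Lambda_f(s)$ and $\Lambda_g(s)$ are entire. If $\epsilon=0$, then they become entire on multiplication by $(s^2-\nu^2)((1-s)^2-\nu^2)$.
\item Put $a_{-n}=(-1)^\epsilon a_n$ and $f(z)=f_0(y)+\tilde f(z)$, where
\[
f_0(y)=-\sum_{p\in\{\nu,-\nu\}}\Res_{s=p}\bigl(\Lambda_f(s)y^{\frac12-s}\bigr),\qquad
\tilde f(z)=2\sqrt y\sum_{n\neq0}a_nK_\nu(2\pi|n|y)e(nx),
\]
the first sum having one term if $\nu=0$. Define $g=g_0+\tilde g$ likewise. Then $f$ and $g$ are Maass forms on $\Gamma_0(N)$ of weight $0$, parity $\epsilon$ and eigenvalue $\frac14-\nu^2$, with nebentypus $\chi$ and $\overline\chi$ respectively, and $f(z)=g(-1/Nz)$.
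\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{NO}. Indeed, the hypothesis $\frac14-\nu^2>0$ made there implies $|\Re\nu|<\frac12$, and for $\nu\neq0$ the four points $\pm\nu,1\pm\nu$ are distinct.

\begin{remark*}
For $\nu\neq0$, equation~\eqref{eq:FE} gives $g_0(y)=\sum_\pm(Ny)^{\frac12\pm\nu}\Res_{s=1\pm\nu}\Lambda_f(s)$. The arXiv version of \cite{NO} has $\Lambda_g$ in place of $\Lambda_f$ in this formula. That is a misprint, since it would give $g_0=f_0$.
\end{remark*}

\section{Preliminaries}
\subsection{The Mellin transform}
\begin{definition}\label{def:residual}
Let $\phi$ be continuous on $(0,\infty)$ and $O(y^A+y^{-A})$ for some $A$. We call $\phi$ \emph{residual} if there is a meromorphic function $\Phi_\phi$ on $\C$ such that
\[
\int_0^1\phi(y)y^s\frac{dy}y=\Phi_\phi(s)\quad(\Re s\gg0),\qquad
\int_1^\infty\phi(y)y^s\frac{dy}y=-\Phi_\phi(s)\quad(\Re s\ll0).
\]
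\end{definition}
Each identity then holds on any open half-plane where its integral converges absolutely. Residual functions form a vector space, stable under multiplication by powers of $y$. We need two examples.

First, let $\phi_1,\phi_2$ be continuous and $O(y^A+y^{-A})$, with rapid decay at $\infty$ and at $0$ respectively. If their Mellin transforms continue to the same meromorphic function $\Lambda$ on $\C$, then $\phi_1-\phi_2$ is residual, with
\begin{equation}\label{eq:example}
\Phi_{\phi_1-\phi_2}(s)=\Lambda(s)-\int_1^\infty\phi_1(y)y^s\frac{dy}y-\int_0^1\phi_2(y)y^s\frac{dy}y.
\end{equation}

Second, a \emph{log-polynomial} is a finite sum $p(y)=\sum_{\rho\in\C}y^\rho P_\rho(\log y)$ with polynomials $P_\rho$. Its \emph{exponents} are the $\rho$ with $P_\rho\neq0$. The function $y^\rho(\log y)^m$ is residual, with $\Phi(s)=(-1)^mm!(s+\rho)^{-m-1}$. Hence $p$ is residual, and the poles of $\Phi_p$ are exactly the negatives of its exponents.

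We say that $\phi$ has an \emph{expansion at $\infty$} if, for every $B$, there is a log-polynomial $p$ with $\phi=p+O(y^{-B})$ as $y\to\infty$. The terms of $p$ with $\Re\rho>-B$ are determined by $\phi$, so we may speak of the exponents of the expansion.

\begin{lemma}\label{lem:residual}
Let $\phi$ be residual and $O(y^{-A})$ as $y\to0$.
\begin{enumerate}
\item If $\phi=O(y^{-B})$ as $y\to\infty$ for some $B>A$, then $\phi=0$.
\item If $\phi$ has an expansion at $\infty$, then $\phi$ is a log-polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $A<\Re s<B$ the Mellin transform of $\phi$ converges absolutely and equals $\Phi_\phi-\Phi_\phi=0$. The Mellin transform is injective.

(2) Write $\phi=p+O(y^{-A-3})$ as $y\to\infty$. Then $\Phi_p=\Phi_\phi-\Phi_{\phi-p}$ is holomorphic for $A<\Re s<A+3$, so $p$ has no exponent with $-A-3<\Re\rho<-A$. Let $p_0$ consist of the terms of $p$ with $\Re\rho\geq-A$. Then $\phi-p_0$ is $O(y^{-A-1})$ at $0$ and $O(y^{-A-2})$ at $\infty$, so it vanishes by (1).
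\end{proof}

\subsection{Eigenfunctions and Maass forms}\label{sec:eigen}
Put $\lambda=\frac14-\nu^2$. By an \emph{eigenfunction} we mean a solution of $y^2(u_{xx}+u_{yy})+\lambda u=0$ on $\HH$. Eigenfunctions are real-analytic. Let $\EE$ be the space of those which are $O\bigl(((1+|z|^2)/y)^A\bigr)$ for some $A\geq0$. It is stable under $u\mapsto u|\gamma=u\circ\gamma$ for every isometry $\gamma$ of $\HH$, so its elements grow at most polynomially at every cusp. Thus $u\in\EE$ is a Maass form with nebentypus $\chi$ if $u|\gamma=\chi(d)u$ for all $\gamma=\sabcd abcd\in\Gamma_0(N)$.

Throughout, $u^{(k)}$ means $\partial_x^ku$. The interior estimate for elliptic equations states that $|u^{(k)}(i)|\leq C_{k,\lambda}\sup_{|w-i|\leq1/2}|u(w)|$ for all eigenfunctions $u$. Applying it to $w\mapsto u(x+yw)$, we find for $u\in\EE$ that
\begin{equation}\label{eq:derivative}
u^{(k)}(z)=O_k\left(y^{-k}\Bigl(\frac{1+|z|^2}y\Bigr)^A\right),\qquad\text{with $A$ independent of $k$.}
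\end{equation}
In particular $u^{(k)}\in\EE$.

The eigenvalue equation reads $u^{(2)}=Du$, where
\begin{equation}\label{eq:D}
D=-\partial_y^2-\lambda y^{-2},\qquad Dy^{\frac12-s}=(\nu^2-s^2)y^{-\frac32-s}.
\end{equation}
We say that $u$ has \emph{parity} $\eta\in\{0,1\}$ if $u(-\overline z)=(-1)^\eta u(z)$. In that case $u^{(k)}(iy)=0$ for $k\not\equiv\eta\bmod2$, while $u^{(\eta+2j)}(iy)=D^ju^{(\eta)}(iy)$. By analyticity, \emph{an eigenfunction of parity $\eta$ with $u^{(\eta)}(iy)=0$ for all $y$ is zero}.

We use the matrices $T=\sabcd1101$, $L=\sabcd10N1$, $W_M=\sabcd0{-1}M0$ and $W=W_N$. Note that $WL=T^{-1}W$. By the chain rule,
\begin{equation}\label{eq:inversion}
(u|W_M)^{(\eta)}(iy)=(-My^2)^{-\eta}\,u^{(\eta)}\Bigl(\frac i{My}\Bigr),\qquad\eta\in\{0,1\}.
\end{equation}

\subsection{Regular boundary points}
\begin{definition}
A function on $\HH$ is \emph{regular} at $p\in\R$ if, near $p$, it is a finite sum of terms $y^{\frac12\pm\nu}(\log y)^mh(x,y)$, where $h$ is real-analytic in a neighbourhood of $(p,0)$ in $\R^2$ and even in $y$. We call $u$ regular at $\infty$ if $u|W$ is regular at $0$.
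\end{definition}
If $\gamma$ is an isometry and $p,\gamma p\in\R$, then $\Re\gamma z$ and $y^{-1}\Im\gamma z$ are real-analytic near $(p,0)$ and even in $y$, and the latter is positive. It follows that, for all isometries $\gamma$ and all $p\in\R\cup\{\infty\}$, the function $u|\gamma$ is regular at $p$ if and only if $u$ is regular at $\gamma p$.

\begin{lemma}\label{lem:regular}
Let $u$ be an eigenfunction and let $\eta\in\{0,1\}$.
\begin{enumerate}
\item If $u$ is regular at $\infty$, then $u^{(\eta)}(iy)$ has an expansion at $\infty$ with exponents in
\[
S_\eta=\{-\tfrac12\pm\nu-2j:\ j\in\Z,\ j\geq\eta\}.
\]
\item If $u$ has parity $\eta$ and $u^{(\eta)}(iy)$ is a log-polynomial, then $u$ is regular at every $p\in\R\setminus\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $y\to0$, the function $(u|W)^{(\eta)}(iy)$ has an expansion with exponents $\frac12\pm\nu+2j$, $j\geq0$. Now use \eqref{eq:inversion}.

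(2) The operator $\Theta=x\partial_x+y\partial_y$ preserves eigenfunctions and parity, and acts on $u^{(\eta)}(iy)$ as $y\partial_y+\eta$. Hence $Q(\Theta)u=0$ for some polynomial $Q\neq0$. In polar coordinates $\Theta=r\partial_r$, so $u(re^{i\theta})=\sum_jp_j(r)w_j(\theta)$, where the $p_j$ form a basis of the solutions of $Q(r\partial_r)p=0$. Since $y^2(\partial_x^2+\partial_y^2)=\sin^2\theta\,(\Theta^2+\partial_\theta^2)$, the vector $w=(w_j)$ satisfies
\[
w''+(C+\lambda\sin^{-2}\theta)w=0
\]
for a constant matrix $C$. As a function of $t=\theta^2$, the vector $V=(w,\theta w')$ therefore solves
\[
t\frac{dV}{dt}=M(t)V,\qquad M(t)=\frac12\begin{pmatrix}0&I\\-\theta^2C-\lambda(\theta/\sin\theta)^2I&I\end{pmatrix}.
\]
The matrix $M(t)$ is holomorphic at $0$, and the eigenvalues $\frac14\pm\frac\nu2$ of $M(0)$ do not differ by a non-zero integer. Under these two conditions, Frobenius' method gives $V=H(t)t^{M(0)}V_0$ with $H$ holomorphic at $0$ and $V_0$ constant \cite[Chapter~4, Theorem~4.1]{CL}. The entries of $t^{M(0)}$ are linear combinations of the functions $\theta^{\frac12\pm\nu}(\log\theta)^m$. Near a point $p>0$, both $r$ and $\theta/y$ are positive, real-analytic and even in $y$. So $u$ is regular at $p$, and by parity at $-p$.
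\end{proof}

\section{Consequences of the functional equations}
We now make the assumptions of Theorem~\ref{thm:main}, and put
\[
\delta=1-\epsilon.
\]
Replacing $(s,\psi)$ by $(1-s,\overline\psi)$ in \eqref{eq:FE} shows that the assumptions are unchanged when $(a_n,b_n,\chi)$ is replaced by $(b_n,a_n,\overline\chi)$.

Let $f_\psi$ and $g_\psi$ be the series $\tilde f$ and $\tilde g$ with their $n$-th terms multiplied by $\psi(n)$. They have parity $\eta$, with $\eta$ as in the theorem. Since $|K_\nu(t)|\leq K_{1/2}(t)=\sqrt{\pi/2t}\,e^{-t}$, they lie in $\EE$ and decay rapidly as $y\to\infty$, as do their derivatives in $x$. The standard formula $4\int_0^\infty K_\nu(2\pi y)y^s\frac{dy}y=\Gamma_\R(s+\nu)\Gamma_\R(s-\nu)$ and equation~\eqref{eq:inversion} give
\begin{align}
\int_0^\infty f_\psi^{(\eta)}(iy)\,y^{s+\eta-\frac12}\frac{dy}y&=(2\pi i)^\eta\Lambda_f(s,\psi)&&(\Re s\gg0),\label{eq:Mf}\\
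\int_0^\infty(g_{\overline\psi}|W_M)^{(\eta)}(iy)\,y^{s+\eta-\frac12}\frac{dy}y&=(-2\pi i)^\eta M^{\frac12-s}\Lambda_g(1-s,\overline\psi)&&(\Re s\ll0).\label{eq:Mg}
\end{align}

\subsection{The functional equation of $\Lambda_f$}
\begin{lemma}\label{lem:hecke}
The function $R=\tilde f-\tilde g|W\in\EE$ has parity $\epsilon$ and satisfies
\begin{equation}\label{eq:R}
R^{(\epsilon)}(iy)=(2\pi i)^\epsilon\sum_p\Res_{s=p}\bigl(\Lambda_f(s)y^{\frac12-\epsilon-s}\bigr),
\end{equation}
where $p$ runs over the finitely many poles of $\Lambda_f(s)$. It is regular away from $0$ and $\infty$.
\end{lemma}
\begin{proof}
The parity is clear. For $q=1$ and $M=N$, the right-hand sides of \eqref{eq:Mf} and \eqref{eq:Mg} agree by \eqref{eq:FE}. For large $c$, Stirling's formula and \eqref{eq:FE} show that $\Lambda_f(s)$ decays exponentially on the lines $\Re s=c$ and $\Re s=1-c$. By Mellin inversion,
\[
R^{(\epsilon)}(iy)=\frac{(2\pi i)^\epsilon}{2\pi i}\left(\int_{(c)}-\int_{(1-c)}\right)\Lambda_f(s)y^{\frac12-\epsilon-s}\,ds.
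\]
By the Phragm\'en--Lindel\"of principle, $sP(s)\Lambda_f(s)$ is bounded between these lines, so the residue theorem gives \eqref{eq:R}. This is a log-polynomial, and Lemma~\ref{lem:regular}(2) applies.
\end{proof}

\subsection{The twisted functional equations}
\begin{lemma}\label{lem:twist}
Let $\gamma=\sabcd qbcd\in\Gamma_0(N)$ with $q\in\PP$, and put $F_\gamma=\tilde f-\chi(q)\tilde g|W\gamma$. Then $F_\gamma^{(\delta)}(-b/q+iy)$ is a residual function of $y$.
\end{lemma}
\begin{proof}
For $a\in(\Z/q\Z)^\times$ define $a'$ by $Naa'\equiv-1\bmod q$, and put
\[
u_a(z)=\tilde f\Bigl(z+\frac aq\Bigr)-\chi(q)\,\tilde g\Bigl(\frac{a'}q-\frac1{Nq^2z}\Bigr).
\]
Since $bc\equiv-1\bmod q$ and
\begin{equation}\label{eq:Wgamma}
W\gamma\Bigl(z-\frac bq\Bigr)=-\frac{c/N}q-\frac1{Nq^2z},
\end{equation}
we have $F_\gamma(z-b/q)=u_{-b}(z)$. An odd character $\psi$ modulo $q$ is primitive, and $\overline\psi(a)=\psi(-Na')$. Hence
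\[
\sum_a\overline\psi(a)u_a=\tau(\overline\psi)f_\psi-\chi(q)\psi(-N)\tau(\psi)\,g_{\overline\psi}|W_{Nq^2}.
\]
Here $\eta=\delta$ and $\psi(-1)(-1)^\delta=(-1)^\epsilon$. So \eqref{eq:FE} says exactly that the transforms \eqref{eq:Mf} and \eqref{eq:Mg} of the two terms in this difference have the same continuation. By \eqref{eq:example}, the function $\sum_a\overline\psi(a)u_a^{(\delta)}(iy)$ is residual.

For even $\psi$ this sum is zero, because $u_{-a}(-\overline z)=(-1)^\epsilon u_a(z)$ implies that $u_a^{(\delta)}(iy)$ is odd in $a$. By orthogonality of characters, every $u_a^{(\delta)}(iy)$ is residual.
\end{proof}

\subsection{Divided differences}
The next result is the reason why the poles of the twists do not matter. We say that $u$ is a \emph{polynomial in $x$} if $u^{(t)}=0$ for some $t$.

\begin{proposition}\label{prop:key}
Let $u\in\EE$, and suppose that $u(x+iy)$ is a residual function of $y$ for every $x$ in a bounded infinite set $X\subset\R$. Then $u$ is a polynomial in $x$.
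\end{proposition}
\begin{proof}
Take $A$ as in \eqref{eq:derivative} and an integer $t>2A$. For distinct $x_0,\dots,x_t\in X$, the divided difference
\[
\phi(y)=\sum_{j=0}^t\frac{u(x_j+iy)}{\prod_{k\neq j}(x_j-x_k)}
\]
is residual, and each of its terms is $O(y^{-A})$ as $y\to0$. Apply the mean value theorem for divided differences to the real and imaginary parts. It bounds $|\phi(y)|$ by $\frac2{t!}\max_x|u^{(t)}(x+iy)|$, where $x$ runs over the convex hull of the $x_j$. By \eqref{eq:derivative}, this is $O(y^{A-t})$ as $y\to\infty$. So $\phi=0$ by Lemma~\ref{lem:residual}(1).

Now fix $y$ and $x_1,\dots,x_t$, and let $x_0$ vary. We have shown that $x\mapsto u(x+iy)$ agrees on $X$ with its interpolating polynomial at $x_1,\dots,x_t$, which has degree less than $t$. Since $X$ has a limit point and $u$ is real-analytic, they agree on $\R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
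\subsection{The poles of $\Lambda_f$}\label{sec:poles}
Fix a prime $q=1+nN$ in $\PP$, and let $R$ be as in Lemma~\ref{lem:hecke}. Put $v(y)=R^{(\delta+1)}(iy)$. By \eqref{eq:R} and \eqref{eq:D}, this is the log-polynomial
\begin{equation}\label{eq:v}
v(y)=\begin{cases}
2\pi i\sum_p\Res_{s=p}\bigl(\Lambda_f(s)y^{-\frac12-s}\bigr),&\epsilon=1,\\[3pt]
\sum_p\Res_{s=p}\bigl((\nu^2-s^2)\Lambda_f(s)y^{-\frac32-s}\bigr),&\epsilon=0.
\end{cases}
\end{equation}
By parity, $R^{(\delta+k)}(iy)=0$ for even $k$. So for fixed $x$, Taylor's theorem and \eqref{eq:derivative} give the expansion at $\infty$
\begin{equation}\label{eq:taylor}
R^{(\delta)}(x+iy)=\sum_{0\leq j<J}\frac{x^{2j+1}}{(2j+1)!}D^jv(y)+O(y^{A-2J}),\qquad J\geq0.
\end{equation}

\begin{lemma}\label{lem:difference}
The function $R|T^n-R$ is regular at $\infty$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:twist} to $\gamma=T^nL=\sabcd qnN1$, writing $F=F_\gamma$ and $x_0=-n/q$. As $\tilde f$ is invariant under $T$, and $\tilde f-R=\tilde g|W$ is invariant under $L$, we have
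\begin{equation}\label{eq:F}
F=\tilde f-(\tilde f-R)|T^nL=R-R|L+R|T^nL.
\end{equation}
The three terms on the right are regular away from $\{0,\infty\}$, $\{0,-1/N\}$ and $\{x_0,-1/N\}$ respectively. Using \eqref{eq:taylor} for the first term and Lemma~\ref{lem:regular}(1) for the other two, we see that $F^{(\delta)}(x_0+iy)$ has an expansion at $\infty$. It is also residual, so it is a log-polynomial by Lemma~\ref{lem:residual}(2).

Let $\iota(z)=2x_0-\overline z$ be the reflection in the line $x=x_0$, and put $U=F+(-1)^\delta F|\iota$. Then $U(x_0+z)$ has parity $\delta$ and $U^{(\delta)}(x_0+iy)=2F^{(\delta)}(x_0+iy)$. By Lemma~\ref{lem:regular}(2), $U$ is regular at $-1/N$. Since $q>2$, we have
\[
x_0=-\frac1N+\frac1{Nq}<\iota\Bigl(-\frac1N\Bigr)=-\frac1N+\frac2{Nq}<0.
\]
Thus $F$ is regular at $\iota(-1/N)$, that is, $F|\iota$ is regular at $-1/N$. Therefore $F$ is regular at $-1/N$, and so is $F-R=(R|T^n-R)|L$. Finally, $L(-1/N)=\infty$.
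\end{proof}

We can now prove part (1) of the theorem. By Lemmas~\ref{lem:difference} and~\ref{lem:regular}(1), all exponents in the expansion of $(R|T^n-R)^{(\delta)}(iy)=R^{(\delta)}(n+iy)$ lie in $S_\delta$. We claim that the same is true of $v$. If not, let $\rho\notin S_\delta$ be an exponent of $v$ with real part as large as possible. For $j\geq1$ the number $\rho+2j$ is also outside $S_\delta$, so it is not an exponent of $v$. Since $D$ lowers exponents by $2$, only the term $nv$ contributes the exponent $\rho$ to \eqref{eq:taylor} with $x=n$. So $\rho$ occurs in the expansion, which is a contradiction.

Now compare with \eqref{eq:v}. If $\epsilon=1$, we find that the poles of $\Lambda_f(s)$ lie in $2\Z\pm\nu$. By symmetry so do those of $\Lambda_g(s)$, and then \eqref{eq:FE} puts the poles of $\Lambda_f(s)$ in $1+2\Z\pm\nu$. These two sets are disjoint because $|\Re\nu|<\frac12$, so $\Lambda_f(s)$ is entire.

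If $\epsilon=0$, we find that the poles of $(s^2-\nu^2)\Lambda_f(s)$ have the form $2j-1\pm\nu$ with $j\geq1$, so there are none in $\Re s\leq\frac12$. By symmetry and \eqref{eq:FE}, the function $((1-s)^2-\nu^2)\Lambda_f(s)$ has no poles in $\Re s\geq\frac12$. In both cases the assertion for $\Lambda_g(s)$ follows from \eqref{eq:FE}. This proves (1).

\subsection{The relation between $f$ and $g$}
By (1) and \eqref{eq:D} we have $Df_0=Dg_0=0$, and $f_0=g_0=0$ if $\epsilon=1$. So $f$ and $g$ lie in $\EE$ and have parity $\epsilon$. If $\epsilon=1$, then the sum in \eqref{eq:R} is empty. If $\epsilon=0$, then the poles at $\pm\nu$ contribute $-f_0(y)$ to it. Since $\Lambda_f(s)y^{\frac12-s}=\Lambda_g(1-s)(Ny)^{\frac12-s}$, those at $1\pm\nu$ contribute $g_0(1/Ny)$. In both cases $(f-g|W)^{(\epsilon)}(iy)=0$, and so by Section~\ref{sec:eigen}
\begin{equation}\label{eq:fricke}
f=g|W.
\end{equation}
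In particular $f$ is invariant under $L$ as well as $T$.

\subsection{Modularity}
For $\gamma=\sabcd abcd\in\Gamma_0(N)$ put $E_\gamma=f-\chi(a)f|\gamma$. Then $E_{T\gamma}=E_{L\gamma}=E_\gamma$.

We first show that $E_\gamma$ is a polynomial in $x$. When $a=q\in\PP$, Lemma~\ref{lem:twist} remains true with $E_\gamma$ in place of $F_\gamma$. Indeed, by \eqref{eq:fricke} the difference is $f_0-\chi(q)g_0|W\gamma$. This is zero if $\epsilon=1$. If $\epsilon=0$, then $\delta=1$, and \eqref{eq:Wgamma} shows that the difference is symmetric about the line $x=-b/q$, so its derivative in $x$ vanishes there.

For general $\gamma$ we may assume $c\neq0$, replacing $\gamma$ by $L\gamma$ if necessary. As $(a,c)=1$, the upper left entry $q=a+mc$ of $T^m\gamma$ lies in $\PP$ for infinitely many $m\in\Z$. Since $E_{T^m\gamma}=E_\gamma$, the function $E_\gamma^{(\delta)}(x+iy)$ is residual at each of the points
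\[
x=-\frac{b+md}{q}=-\frac dc+\frac1{cq}.
\]
These form a bounded infinite set. By Proposition~\ref{prop:key}, $E_\gamma^{(\delta)}$ is a polynomial in $x$, and hence so is $E_\gamma$.

If $\gamma'\in\Gamma_0(N)$ has upper left entry $a'$, then
\[
\chi(a')E_\gamma|\gamma'=E_{\gamma\gamma'}-E_{\gamma'},
\]
so $E_\gamma|\gamma'$ is also a polynomial in $x$. Suppose that $E_\gamma\neq0$, and let $k$ be its degree in $x$. Its $k$-th difference
\[
Y=\sum_{j=0}^k(-1)^{k-j}\binom kjE_\gamma|T^j
\]
is a non-zero eigenfunction depending only on $y$. It is therefore a combination of $y^{\frac12\pm\nu}$, or of $y^{\frac12}$ and $y^{\frac12}\log y$ if $\nu=0$, and so $Y(y)\to0$ as $y\to0$. On the other hand,
\[
(Y|L)(z)=Y\Bigl(\frac y{|Nz+1|^2}\Bigr)
\]
is a polynomial in $x$, being a combination of the $E_\gamma|T^jL$. It tends to $0$ as $x\to\infty$, so it is zero. This contradicts $Y\neq0$.

Hence $E_\gamma=0$, that is, $f|\gamma=\chi(d)f$ for all $\gamma\in\Gamma_0(N)$. Finally, $g=f|W$ and $W\gamma W^{-1}=\sabcd d{-c/N}{-Nb}a$, so $g|\gamma=\chi(a)g=\overline\chi(d)g$. This proves (2). \qed

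\end{document}
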